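\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\bc{\beta_{\rm c}}
\def\Tc{T_{\rm c}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Extended Scaling for Ferromagnets with Rigorous Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended scaling forms $\chi\sim\tau^{-\gamma}$ and $\xi\sim\beta^{1/2}\tau^{-\nu}$, with $\tau=1-\beta/\bc$, are meant to describe a ferromagnet at all temperatures above $\Tc$. In finite dimensions $d\ge2$ their accuracy has been judged from series and simulation data. We prove bounds that hold at every $T>\Tc$ and contain no fitted parameter. For the nearest-neighbor Ising model in every $d\ge2$, $\chi\ge e^{\beta}\tau^{-1}$ and $\xi\ge\beta^{1/2}e^{\beta/2}\tau^{-1/2}$. For $d\ge5$ these two expressions have uniform relative error $O(d^{-2})$, while the original forms have an error of order $1/d$. On the simple cubic lattice, $\tau^{-1}\le\chi\le\tau^{-2}$ and $\beta\chi\le\xi^2\le\beta\chi^{3/2}$, with all amplitudes equal to one. On the square lattice, closed forms with the exact exponents are accurate to $5.5\%$ for $\chi$ and $2.7\%$ for $\xi$. For the XY, Heisenberg and all other $N$-vector models, $\xi^2\ge\beta\chi/N$.
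\end{abstract}
\maketitle

\section{Introduction}

Near a continuous transition the reduced susceptibility $\chi$ and the second-moment correlation length $\xi$ diverge as powers of $T-\Tc$. This does not say how the power laws should be continued to higher temperatures. Campbell, Hukushima and Takayama (CHT) \cite{CHT} proposed, for $N$-component spins on hypercubic lattices, that the ratios
\begin{equation}
R_\chi=\chi\,\tau^{\gamma},\qquad R_\xi=\xi\,(\beta/N)^{-1/2}\tau^{\nu},\qquad \tau=1-\beta/\bc ,
\label{R}
\end{equation}
stay close to one for all $0<\beta<\bc$. Their main point was the prefactor $\beta^{1/2}$, which has a precursor in Ref.~\cite{FB}. They tested the proposal numerically in three dimensions. Later numerical studies treated the square lattice \cite{CB}, dimensions five to eight \cite{Berche}, and the cubic lattice in more detail \cite{CL}. The forms are exact in the limit $d=\infty$ \cite{CB}.

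The rigorous theory of the Ising model has mostly addressed exponents. For $d\ge5$, $\chi\tau$ lies between two constants \cite{Aiz,AG} and converges at $\Tc$ \cite{Panis}. The classical lower bound is $\chi\tau\ge1/(2d\bc)$, which is below one. Duminil-Copin and Panis \cite{DP} proved $\nu=1/2$ for $d\ge4$, with two-sided estimates up to unspecified constants for $d\ge5$. For $d=3$ they proved $\eta\le1/2$ if $\eta$ exists. Recent progress in three dimensions (see Ref.~\cite{LMX} and the works cited there) is also asymptotic or up to constants. Extended scaling is a statement about the values of these constants, so it is not settled by such results.

Here we bound the ratios themselves, over the whole paramagnetic phase. For the Ising model the results are as follows.
\begin{enumerate}
\item In every dimension the mean-field forms, improved by the factors $e^{\beta}$ and $e^{\beta/2}$, are lower bounds (Theorem~\ref{low}).
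\item For $d=3$ there are two-sided extended scaling bounds with unit amplitudes (Theorem~\ref{three}).
\item For $d\ge5$ both ratios have explicit upper bounds, and the improved forms are more accurate than Eq.~(\ref{R}) by one order in $1/d$ (Theorem~\ref{high}).
\item For $d=2$ closed forms hold to within a few percent (Theorem~\ref{two}).
\end{enumerate}
For every $N$, the CHT prefactor is the sharp coefficient in an inequality between $\xi$ and $\chi$ (Theorem~\ref{vector}).

Several ingredients come from earlier work. Infrared bounds with a mass term, deduced from the spectral representation, go back to Sokal \cite{Sokal}. Lemma~\ref{IR} without its term $1/\chi$ was proved for $d=3$ by Qiu \cite{Qiu}, by another method. Lemma~\ref{SL} is a variant of the Simon--Lieb inequality \cite{SL}, and Lemma~\ref{AGl} is a case of the Aizenman--Graham argument \cite{AG}. The differential inequalities for $\chi$ have known analogues for self-avoiding walks \cite{MS}. The main new tool is the upper bound on $\xi^2/\chi$ in Lemma~\ref{xi}. Its proof uses the reflected currents of Ref.~\cite{ADTW} and the random domain of Ref.~\cite{DP}.

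Section~\ref{gen} derives the general inequalities. Sections~\ref{s3}, \ref{s5} and \ref{s2} treat the Ising model for $d=3$, $d\ge5$ and $d=2$. Section~\ref{sN} treats vector spins, and Sec.~\ref{end} lists what remains open.

\section{Extended scaling inequalities}
\label{gen}

\subsection{Notation and standard facts}

Consider the nearest-neighbor Ising model on $\mathbb Z^d$, $d\ge2$, with unit coupling, zero field and $0<\beta<\bc$. Let $G(x,y)=G(y-x)=\la\sigma_x\sigma_y\ra$, and let $e$ be the first unit vector. Put
\begin{gather*}
q=2d,\qquad v=\tanh\beta,\qquad s=\sinh2\beta,\qquad u=G(e),\qquad g_j=G(2je),\\
\chi=\frac1r=\sum_xG(x),\qquad \xi^2=\frac1{2\chi}\sum_xx_1^2G(x),\qquad
B=\sum_xG(x)^2,\qquad M=\sum_{j\ge1}jg_j .
\end{gather*}
We write $\int_k$ for the average over the Brillouin zone, $\hat D(k)=d^{-1}\sum_i\cos k_i$ and $I_n=\int_k(1-\hat D)^{-n}$. The number of sites with $|x|_1=n$ is $\mathcal N_n$.

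Besides the Griffiths inequalities and the switching lemma for random currents \cite{Aiz}, we use five standard facts.

(F1) The Gibbs state is unique, $G$ decays exponentially, and $\chi\to\infty$ as $\beta\uparrow\bc$ \cite{Aiz,ABF}.

(F2) The GHS inequality \cite{GHS}, applied conditionally on $\sigma_a=1$, gives on any ferromagnetic graph
\[
\la\sigma_x\sigma_y;\sigma_a\sigma_b\ra\le G(x,a)G(y,b)+G(x,b)G(y,a)-2G(a,b)G(x,a)G(y,a).
\]
The semicolon denotes a covariance. By dominated convergence, $\chi$ is therefore locally Lipschitz and $\partial_\beta\chi=d\sum_{x,y}\la\sigma_x\sigma_y;\sigma_0\sigma_e\ra$ almost everywhere.

(F3) $G(ne)$ is nonincreasing in $n\ge0$. On the shell $|x|_1=n$, $G$ is smallest at $ne$ and, if $n\le d$, largest at $(1,\dots,1,0,\dots,0)$ \cite{MMS}.

(F4) $G(x)\le F_v(x)$, the generating function of non-backtracking walks from $0$ to $x$ with weight $v$ per step \cite{Fisher}. For $v<v_B=1/(q-1)$ \cite{MS},
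\[
\frac1{\hat F_v(k)}=\frac{1-(q-1)v}{1+v}+\frac{qv}{1-v^2}\,(1-\hat D(k)).
\]

(F5) Reflection in the plane $x_1=0$ defines a positive semidefinite inner product on functions of the spins in $x_1\ge0$. On the resulting Hilbert space, translation by $e$ is a self-adjoint operator with $0\le\mathsf T\le1$ \cite{FILS}.

A subscript $\circ$ refers to the model with the bond $\{0,e\}$ deleted. Thus $u_\circ=G_\circ(0,e)$ and $\chi_\circ=\sum_xG_\circ(0,x)=\sum_xG_\circ(e,x)$. The identity $\la F\ra=\la F(1+v\sigma_0\sigma_e)\ra_\circ/(1+vu_\circ)$ gives
\begin{equation}
\chi=\frac{(1+v)\chi_\circ}{1+vu_\circ},\qquad
1-u=\frac{(1-v)(1-u_\circ)}{1+vu_\circ},\qquad
\la F;\sigma_0\sigma_e\ra=\frac{(1-v^2)\la F;\sigma_0\sigma_e\ra_\circ}{(1+vu_\circ)^2}.
\label{cav}
\end{equation}
In particular $u\ge v$. We also need
\begin{equation}
\kappa=\frac1{\coth2\beta-u}=s\,\frac{1+vu_\circ}{1-vu_\circ}\ge s,\qquad
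\tilde v=\frac{v\chi_\circ}{\chi}=v\,\frac{1+vu_\circ}{1+v}\le v .
\label{kappa}
\end{equation}

\subsection{Structure factor}

\begin{lemma}\label{IR}
For every $k$, $\hat G(k)>0$ and $1/\hat G(k)\ge 1/\chi+d\kappa\,(1-\hat D(k))$.
\end{lemma}

\begin{proof}
Let $h_x$ be the sum of the spins adjacent to $x$ other than $\sigma_{x-e}$, and set
\[
\Psi_x=s^{-1}\sigma_x\left(\cosh2\beta+e^{-2\beta\sigma_xh_x}\right).
\]
Given all other spins, $\sigma_x$ has weight $e^{X\sigma_x}$ with $X=\beta(\sigma_{x-e}+h_x)$. Since $X-2\beta h_x=2\beta\sigma_{x-e}-X$, the addition formulas give
\[
E[\Psi_x\mid{\rm rest}]=\sigma_{x-e},\qquad
E[\sigma_x\Psi_x\mid{\rm rest}]=2\coth2\beta-\sigma_{x-e}\tanh X .
\]
Hence $\la\sigma_y\Psi_x\ra=G(y,x-e)+2\delta_{xy}/\kappa$.

For $f$ finitely supported in the plane $x_1=0$, put $\phi=\sum f_x\sigma_x$ and $\psi=\sum f_x\Psi_x$. Both belong to the space of (F5). The identities above say that $\mathsf T\psi=\phi$ and $(\phi,\psi)=(\phi,\mathsf T\phi)+2\|f\|_2^2/\kappa$. The spectral measure $\mu_f$ of $\phi$ therefore satisfies
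\begin{equation}
\int(\lambda^{-1}-\lambda)\,d\mu_f(\lambda)=2\|f\|_2^2/\kappa .
\label{sum}
\end{equation}

Take for $f$ normalized plane waves of momentum $k_\perp$ in growing boxes. The $n$th moment of $\mu_f$ converges to $\sum_{x_1=n}G(x)e^{ik_\perp\cdot x_\perp}$, so $\mu_f$ converges weakly to a measure $\mu$ on $[0,1]$. By lower semicontinuity, $\int(\lambda^{-1}-\lambda)d\mu\le2/\kappa$. There is no atom at $0$ by this bound, and none at $1$ by (F1). Summing over $n\in\mathbb Z$ gives
\[
\hat G(k)=\int\frac{d\rho(\lambda)}{(1-\lambda)^2/(2\lambda)+t},\qquad t=1-\cos k_1,\qquad d\rho=\tfrac12(\lambda^{-1}-\lambda)\,d\mu .
\]
If $\hat G(0,k_\perp)>0$, then $\rho\ne0$ and $\hat G(k)>0$. The mass of $\rho$ is at most $1/\kappa$, so the Cauchy--Schwarz inequality gives $\kappa\hat G^2\le-\partial_t\hat G$, that is, $\partial_t(1/\hat G)\ge\kappa$. Start at $k=0$ and apply this to each coordinate in turn.
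\end{proof}

The lemma has three immediate consequences:
\begin{equation}
\xi^2\ge\tfrac12\kappa\chi,\qquad 1-r\ge d\kappa(1-u),\qquad r+d\kappa\le I_1\quad(d\ge3).
\label{cons}
\end{equation}
The first is the limit $k\to0$. For the second, multiply by $\hat G$ and integrate. For the third, use $\int_k\hat G=1$ and $\int_k(1-\zeta\hat D)^{-1}\le I_1$ for $0\le\zeta\le1$.

Finally, define $\bar v<v_B$ by $\hat F_{\bar v}(0)=\chi$. By (F4), $\bar v\le v$. Since $d\kappa\ge qv/(1-v^2)$, the lemma gives $\hat G\le\hat F_{\bar v}$. Thus
\begin{equation}
B\le\sum_xF_{\bar v}(x)^2,\qquad \bar v=\frac{\chi-1}{(q-1)\chi+1}\le v .
\label{bub}
\end{equation}

\subsection{Susceptibility}

\begin{theorem}\label{low}
For $d\ge2$ and $0<\beta<\bc$,
\[
\chi\ge\frac{e^{\beta}\sinh\bc}{\sinh(\bc-\beta)}\ge\frac{e^\beta}{\tau},\qquad
\xi^2\ge\frac{\sinh2\beta}{2}\,\chi\ge\frac{\beta e^\beta}{\tau}.
\]
\end{theorem}

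\begin{proof}
Apply (F2) in the model with the bond deleted, and use Eq.~(\ref{cav}). Then use Eqs.~(\ref{cav}), (\ref{kappa}) and (\ref{cons}). This gives
\[
-\partial_\beta r\le q\,\frac{1-v}{1+v}\,(1-u_\circ),\qquad
1-r\ge\frac{qv}{1+v}\,\frac{1-u_\circ}{1-vu_\circ}.
\]
The unknown factor $1-u_\circ$ cancels in the quotient:
\[
\partial_\beta\ln(1-r)\le\frac{1-v}{v}=\partial_\beta\ln(1-e^{-2\beta}).
\]
Integrating up to $\bc$, where $r=0$, gives $1-r\ge(1-e^{-2\beta})/(1-e^{-2\bc})$. This is the first inequality. The second holds because $\sinh x/x$ increases. The bounds on $\xi$ follow from Eq.~(\ref{cons}).
\end{proof}

For upper bounds we need a decoupling inequality. Let $G_S$ be the correlation in the subgraph induced by $S$, set to zero if an argument lies outside $S$. Let $G_{\setminus xy}$ be the correlation with the bond $xy$ deleted.

\begin{lemma}\label{SL}
On a finite graph, for $z\in S$ and any $w$,
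\[
G(z,w)\le G_S(z,w)+v\sum_{x\in S,\ y\notin S,\ x\sim y}G_S(z,x)\,G_{\setminus xy}(y,w).
\]
\end{lemma}

\begin{proof}
Let $Z_E$ be the sum of $v^{|F|}$ over the even subgraphs $F$ of the bond set $E$. Then $Z_EG(z,w)$ is the same sum over subgraphs whose odd vertices are $z$ and $w$.

Order the bonds at each site of $S$, with those leaving $S$ first. Start from $z$. At each site test the untested bonds in order and cross the first that belongs to $F$. Stop on reaching $w$ or leaving $S$. The resulting trail $\omega$ determines the set $\tilde\omega$ of tested bonds, and summing over the rest of $F$ gives
\[
G(z,w)=\sum_\omega v^{|\omega|}\,\frac{Z_{E\setminus\tilde\omega}}{Z_E}\,\la\sigma_{{\rm end}(\omega)}\sigma_w\ra_{E\setminus\tilde\omega}.
\]
Adding a bond $ab$ multiplies $Z$ by $1+v\la\sigma_a\sigma_b\ra$, which is at least one and increases with the bond set. So the ratio above can only increase when $E$ is replaced by the bonds inside $S$.

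Trails that stay in $S$ therefore contribute at most $G_S(z,w)$. By the ordering, a trail that leaves through $xy$ does so on its first visit to $x$. Its initial part is then one of the trails in the expansion of $G_S(z,x)$. Its last factor is at most $G_{\setminus xy}(y,w)$, because $xy\in\tilde\omega$.
\end{proof}

\begin{lemma}\label{AGl}
$r-\beta\,\partial_\beta r\ge1/B$.
\end{lemma}

\begin{proof}
Work on a finite graph. Let $[\,\cdot\,]^{A,A'}$ be the weighted sum over two currents with sources $A$ and $A'$, divided by the squared partition function. Repeated sources cancel. Let $S_x$ be the complement of the cluster of $x$ in the sum of the two currents.

Write $G(x,z)G(y,z)=[G(y,z)]^{xz,\emptyset}$. By switching, the event $y\notin S_x$ contributes $G(x,y)G(y,z)^2$. On the complementary event apply Lemma~\ref{SL} to $G(y,z)$ with $S=S_x$, noting that $z\notin S_x$. The ordered bond $(a,b)$ contributes at most $vG(b,z)$ times
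\[
[\mathbf 1_{b\notin S_x}G_{S_x}(y,a)]^{xz,\emptyset}
=[G_{S_x}(y,a)]^{xb,bz}
=[G_{S_y}(x,b)G_{S_y}(b,z)]^{ya,\emptyset}
\le G(b,z)A_{ab},
\]
where $A_{ab}=[G_{S_y}(x,b)]^{ya,\emptyset}$. The first equality is switching. For the second, let $\mathcal E$ be the event $\{x\leftrightarrow b,\ y\leftrightarrow a,\ x\not\leftrightarrow y\}$. Conditioning on $S_x$ or on $S_y$ shows that both sides equal $[\mathbf 1_{\mathcal E}]^{xyab,bz}$.

In the same way $A_{ab}=[\mathbf 1_{\mathcal E}]^{xyab,\emptyset}$, so
\[
A_{ab}+A_{ba}=[\mathbf 1_{x\not\leftrightarrow y}]^{xyab,\emptyset}=\la\sigma_x\sigma_y;\sigma_a\sigma_b\ra .
\]
Pass to infinite volume using (F2), and sum over $y$ and $z$. This gives $\chi^2\le B(\chi+v\,\partial_\beta\chi)$. The claim follows since $v\le\beta$.
\end{proof}

\subsection{Correlation length}

\begin{lemma}\label{xi}
For $d\ge2$ and $0<\beta<\bc$,
\[
\xi^2/\chi\le\tilde v+(r+q\tilde v)M .
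\]
For $d\ge3$ the right side is at most $\tilde v+I_1M$.
\end{lemma}

\begin{proof}
Take a finite box that is symmetric under $x\mapsto\bar x=(-x_1,x_\perp)$, and let $H$ be the plane $x_1=0$. Fold a current by adding the mirror image of its left half to its right half. Let $S$ be the set of sites with $x_1\ge1$ that the folded current does not connect to $H$.

Let $[\,\cdot\,]^A$ be the weighted sum over one current with sources $A$, divided by the partition function. Then $[\,\cdot\,]^\emptyset$ is an expectation. The switching principle for reflected currents \cite{ADTW,DP} holds on any finite symmetric set of sites. For $A$ and $x$ strictly to the right of $H$ it reads
\begin{equation}
[\mathbf 1_{x\notin S}]^{A}=[\mathbf 1_{x\notin S}]^{A\triangle\{x,\bar x\}} .
\label{switch}
\end{equation}
For $x_1,z_1\ge1$ and $y_1\ge0$ we deduce, as in Ref.~\cite{DP},
\begin{align}
[\mathbf 1_{y\notin S}]^\emptyset&=G(y,\bar y),\label{a}\\
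[G_S(z,x)]^\emptyset&=G(z,x)-G(z,\bar x)=:\Delta(z,x),\label{b}\\
[G_S(z,x)\mathbf 1_{y\notin S}]^\emptyset&\le\Delta(z,x)\,G(y,\bar y).\label{c}
\end{align}
Equation (\ref{a}) follows from Eq.~(\ref{switch}), since two sources on opposite sides are always connected to $H$. Given $S$, the current inside $S$ decouples from the rest. Hence the left side of Eq.~(\ref{b}) is $[\mathbf 1_{x\in S}]^{zx}$, and Eq.~(\ref{switch}) evaluates it.

Likewise the left side of Eq.~(\ref{c}) is $[\mathbf 1_{x\in S}\mathbf 1_{y\notin S}]^{zx}$. Condition on the folded cluster $C$ of $x$, which contains $z$ and misses $H$. Outside $C\cup\bar C$ there remains a sourceless current on a symmetric set. By Eq.~(\ref{a}) on that set and the Griffiths inequality, the conditional probability of $y\notin S$ is at most $G(y,\bar y)$. This proves Eq.~(\ref{c}).

Now apply Lemma~\ref{SL} with the random set $S$, on the event $z\in S$. Sum over $w$, using $v\sum_wG_{\setminus xy}(y,w)\le v\chi_\circ=\tilde v\chi$. Average over the current and let the box grow. Since $0\le\Delta\le G$, dominated convergence gives
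\[
\chi\,[1-G(z,\bar z)]\le\sum_{x_1\ge1}\Delta(z,x)\Big[1+\tilde v\chi\sum_{y\sim x}G(y,\bar y)\Big].
\]
Choose $z=ne$ and put $P(n)=\sum_{x_1=n}G(x)$. The inequality becomes
\[
P(n)+2\sum_{i>n}P(i)\le\chi g_n+\tilde v\chi\sum_{j\ge1}[P(n-j)-P(n+j)]\,[g_{j-1}+(q-2)g_j+g_{j+1}].
\]
Multiply by $n$ and sum over $n\ge1$. The left side gives $\sum_{i\ge1}i^2P(i)=\chi\xi^2$. On the right, since $P$ is even and $g_0=1$,
\[
\sum_{n\ge1}n[P(n-j)-P(n+j)]=j\chi,\qquad
\sum_{j\ge1}j[g_{j-1}+(q-2)g_j+g_{j+1}]=1+qM .
\]
Hence $\chi\xi^2\le\chi M+\tilde v\chi^2(1+qM)$. The last assertion follows from $q\tilde v\le d\kappa$ and Eq.~(\ref{cons}).
\end{proof}

\section{$3d$ simple cubic Ising ferromagnet}
\label{s3}

\begin{theorem}\label{three}
For $d=3$ and $0<\beta<\bc$,
\[
\tau^{-1}\le\chi\le\tau^{-2},\qquad
\left(\xi/\sqrt\beta\right)^{4/3}\le\chi\le\left(\xi/\sqrt\beta\right)^{2}.
\]
In particular $\beta^{1/2}\tau^{-1/2}\le\xi\le\beta^{1/2}\tau^{-3/2}$.
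\end{theorem}

None of the unit amplitudes can be improved, because $\chi$, $\tau$ and $\xi/\sqrt\beta$ all tend to one as $\beta\to0$.

\begin{proof}
By Theorem~\ref{low} it remains to show $\chi\le\tau^{-2}$ and $\xi^2\le\beta\chi^{3/2}$. Put $t=\chi^{-1/2}$.

\emph{The bubble.} We claim that
\begin{equation}
B\le\frac1{t(2-t)}=\frac{\chi}{2\sqrt\chi-1}.
\label{B3}
\end{equation}
Write $1/\hat F_{\bar v}=c(1-\zeta\hat D)$, where $c=1+\delta$, $\delta=(1-r)^2/(4+2r)$ and $\zeta=1-r/c$. Equation (\ref{bub}) gives
\[
B\le c^{-2}\sum_{n\ge0}\theta_n\binom{2n}{n}\Big(\frac\zeta2\Big)^{2n},\qquad
\theta_n=\frac{(2n+1)a_n}{9^n},\qquad a_n=\sum_{i+j+l=n}\Big(\frac{n!}{i!\,j!\,l!}\Big)^2 .
\]
The numbers $a_n=1,3,15,93,\dots$ satisfy \cite{BNSW}
\[
(n+1)^2a_{n+1}=(10n^2+10n+3)a_n-9n^2a_{n-1}.
\]
Suppose $\theta_n\le\theta_{n-1}$. Then $9n^2a_{n-1}/a_n\ge n^2(2n+1)/(2n-1)\ge n^2+n$, so
\[
\frac{a_{n+1}}{a_n}\le\frac{9n^2+9n+3}{(n+1)^2}\le\frac{9(2n+1)}{2n+3},
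\]
which says $\theta_{n+1}\le\theta_n$. Since $\theta_0=\theta_1=1$, the sequence is nonincreasing, and $\theta_n\le\theta_2=25/27$ for $n\ge2$. The series is therefore at most $(1-\zeta^2)^{-1/2}$, and also at most $\frac{25}{27}(1-\zeta^2)^{-1/2}+\frac19$. Using $1-\zeta^2=r(2c-r)/c^2\le2t^2$, we obtain
\[
tB\le\frac{\min\{1,\ 25/27+t/6\}}{c\sqrt{2c-r}} .
\]
If $t\le1/5$, then $c\ge1.22$ and the denominator exceeds $1.88$, while $(2-t)(25/27+t/6)\le50/27<1.86$.

If $t\ge1/5$, use $c^2(2c-r)\ge2-r+2\delta(3-r)$. The right side is at least $(2-t)^2$ whenever $6t-2t^3-t^4\ge1$. This holds at $t=1/5$ and $t=1$, and between them by concavity. Equation (\ref{B3}) follows.

\emph{The susceptibility.} Lemma~\ref{AGl} and Eq.~(\ref{B3}) give $-\beta\,\partial_\beta t\ge1-t$. So $(1-t)/\beta$ is nondecreasing and is at most its limit $1/\bc$. This says $t\ge\tau$.

\emph{The correlation length.} By Lemma~\ref{xi} and $\tilde v,\bar v\le\beta$, it suffices to prove
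\begin{equation}
\Big(6+\frac1{\bar v\chi}\Big)M\le\sqrt\chi-1,\qquad \bar v=\frac{\chi-1}{5\chi+1}.
\label{goal}
\end{equation}
Here $\mathcal N_n=4n^2+2$ for $n\ge1$.

First let $\chi\le9$. We have $u\ge\bar v$, $G(3e)\ge\bar vg_1$, and $\mathcal N_{2j}\ge33j\ge(18+38\bar v)j$ for $j\ge2$. So (F3) gives $\chi\ge1+6\bar v+(18+38\bar v)M$. Substituting the value of $\bar v$, the left side of Eq.~(\ref{goal}) is at most
\[
\frac{5(\chi-1)(6\chi^2-\chi+1)}{\chi(128\chi-20)}\le(\sqrt\chi-1)\,\frac{30(\sqrt\chi+1)}{128-20/\chi}.
\]
The last fraction is at most $90/108$ for $\chi\le4$ and at most $120/123$ for $4\le\chi\le9$.

Now let $\chi\ge9$. Since $\mathcal N_{2j-1}+\mathcal N_{2j}\ge24j^2$, (F3) gives
\[
\sum_{j\ge1}j^2g_j\le\frac{\chi-1}{24},\qquad \sum_{j\ge1}j^2g_j^2\le\frac{B-1}{24}.
\]
For any $L>0$ we have $1\le(1-j/L)_++j/L$ and $\sum_{j\ge1}(1-j/L)_+^2\le L/3$. By the Cauchy--Schwarz inequality,
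\[
M\le\sqrt{\frac{L(B-1)}{72}}+\frac{\chi-1}{24L}.
\]
Minimizing over $L$ and using Eq.~(\ref{B3}),
\[
M^3\le\frac{(\chi-1)(B-1)}{256}\le\frac{(\sqrt\chi-1)^3(\sqrt\chi+1)}{256\,(2\sqrt\chi-1)}\le\frac{(\sqrt\chi-1)^3}{320}.
\]
Also $\bar v\chi\ge36/23$ and $(6+23/36)^3<320$. This proves Eq.~(\ref{goal}).
\end{proof}

\section{Hypercubic Ising ferromagnets with $d\ge5$}
\label{s5}

Here $\gamma=1$ and $\nu=1/2$ in Eq.~(\ref{R}). Define the following lattice constants, all finite for $d\ge5$:
\[
B_d=\Big(\frac{q-2}{q-1}\Big)^2I_2,\qquad b_d=B_d-1-qv_B^2,\qquad
A_d=\sum_{j\ge1}\frac{j^2}{\mathcal N_{2j}},\qquad K_d=1+(q-1)I_1\sqrt{A_db_d}.
\]

\begin{theorem}\label{high}
For $d\ge5$ and $0<\beta<\bc$,
\begin{equation}
e^\beta\le R_\chi\le B_d,\qquad e^{\beta/2}\le R_\xi\le\sqrt{B_dK_d}.
\label{explicit}
\end{equation}
Moreover, there is a constant $C$, independent of $d$ and $\beta$, such that
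\begin{equation}
\chi=e^\beta\tau^{-1}(1+\delta_\chi),\qquad
\xi=\beta^{1/2}e^{\beta/2}\tau^{-1/2}(1+\delta_\xi),\qquad 0\le\delta_\chi,\delta_\xi\le Cd^{-2}.
\label{improved}
\end{equation}
\end{theorem}

\begin{proof}
All lower bounds are in Theorem~\ref{low}.

\emph{Explicit bounds.} The series $\sum_xF_v(x)^2=1+qv^2+O(v^4)$ has nonnegative coefficients and equals $B_d$ at $v=v_B$. By Eq.~(\ref{bub}),
\begin{equation}
B\le B_d,\qquad B-1-qv^2\le b_d\min\{1,(q-1)^2v^2\}.
\label{B5}
\end{equation}
Lemma~\ref{AGl} reads $-\partial_\beta(r/\beta)\ge1/(\beta^2B)$. Integration up to $\bc$ gives $r\ge\tau/B_d$.

By (F3) and $u\ge v$, we have $\sum_{j\ge1}\mathcal N_{2j}g_j^2\le B-1-qv^2$. The Cauchy--Schwarz inequality then gives $M\le(q-1)v\sqrt{A_db_d}$. By Lemma~\ref{xi}, $\xi^2\le K_d\beta\chi$. This proves Eq.~(\ref{explicit}).

\emph{Large $d$.} By Eq.~(\ref{explicit}) it suffices to prove Eq.~(\ref{improved}) for large $d$. All error terms below are uniform in $\beta$. We use the standard expansions
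\[
I_1=1+O(q^{-1}),\qquad I_2=1+3/q+O(q^{-2}).
\]
They follow on expanding to third order in $\hat D$. The remainders are $O\big((I_4\int_k\hat D^8)^{1/2}\big)$, where $\int_k\hat D^8=O(q^{-4})$ and, by Jensen's inequality, $I_4$ is nonincreasing in $d\ge9$.

Hence $b_d=O(q^{-2})$. Also $\tanh\bc\ge v_B$ by (F4), and $q\bc\le I_1$ by Eq.~(\ref{cons}). So $\bc=1/q+O(q^{-2})$.

Insert $1/B\ge2-B\ge1-b_d-q\beta^2$ in Lemma~\ref{AGl} and integrate:
\[
r\ge\tau\,(1-b_d-q\beta\bc)=\tau e^{-\beta}\,[1+O(q^{-2})].
\]
This bounds $\delta_\chi$.

For $\delta_\xi$ we need the leading term of $M$. For $n\ge4$ and $d\ge5$, counting sites with four or five nonzero coordinates gives
\[
\mathcal N_n\ge16\binom d4\binom{n-1}3+32\binom d5\binom{n-1}4\ge c_0\,d^4n^4
\]
with an absolute $c_0>0$. The Cauchy--Schwarz argument above therefore yields $\sum_{j\ge2}jg_j=O(vq^{-2})$.

Let $m_n$ be the maximum of $G$ on $|x|_1=n$. By (F3) and Eq.~(\ref{B5}), $2^n\binom dn m_n^2\le b_d$ for $n=2,4$. Thus $m_2=O(q^{-2})$ and $m_4=O(q^{-3})$. Equation (\ref{B5}) and $qu^2\le B-1$ also give $u\le v[1+O(q^{-1})]$.

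Lemma~\ref{SL} with a one-point set $S$ gives $G(x)\le v\sum_{y\sim x}G(y)$ for $x\ne0$. Consequently
\[
m_3\le v(3m_2+qm_4)=O(q^{-3}),\qquad g_1\le v(u+qm_3)\le v^2+O(vq^{-2}).
\]
Therefore $I_1M\le v^2+O(vq^{-2})$. On the other hand, $u_\circ\le u$ and Eq.~(\ref{kappa}) give $\tilde v=v-v^2+O(vq^{-2})$. The terms $v^2$ cancel in Lemma~\ref{xi}, leaving $\xi^2\le\beta\chi\,[1+O(q^{-2})]$.
\end{proof}

For $d=5$ the tabulated integrals \cite{HS} satisfy $I_1<1.157$ and $I_2<1.936$. Also $\mathcal N_n=(4n^4+20n^2+6)/3$, so $A_5\le\sum_{j\ge1}3/(64j^2+80)<0.0473$. At all $T>\Tc$ this gives
\[
1\le R_\chi<1.53,\qquad 1\le R_\xi<1.94 .
\]

Equation (\ref{improved}) shows that $R_\chi=1+\beta+O(d^{-2})$ and $R_\xi=1+\beta/2+O(d^{-2})$. To leading order the two ratios vary by $1/(2d)$ and $1/(4d)$ across the phase. No constant amplitude can therefore make the forms (\ref{R}) more accurate than order $1/d$. The linear interpolation proposed in Ref.~\cite{CB} is justified to $O(d^{-2})$, and its amplitudes are determined to that accuracy. The order $d^{-2}$ in Eq.~(\ref{improved}) is attained near $\Tc$, by the first inequality of Theorem~\ref{low}.

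\section{Square lattice Ising ferromagnet}
\label{s2}

On the square lattice $s=1$ at $\Tc$, so $1-s$ can replace $\tau$. The prefactor $(s/2)^{1/2}$ of Theorem~\ref{low} replaces $\beta^{1/2}$. The resulting expressions are the known one-particle terms of the exact solution. What we add is an error bound that is uniform in temperature.

\begin{theorem}\label{two}
For $d=2$ and $0<\beta<\bc$,
\[
1\le\frac{\chi\,(1-s)^{7/4}}{[(1+s)(1+s^2)]^{1/4}}\le1.055,\qquad
0.973\le\frac{\xi\,(1-s)}{(s/2)^{1/2}}\le1 .
\]
\end{theorem}

\begin{proof}
Put $a=(1-s)^2/s$, and define $\epsilon_j>0$ by $\cosh\epsilon_j=2+a-\cos\varphi_j$. The form factor expansion \cite{FF} is
\[
\hat G(k_1,0)=\frac{(1-s^4)^{1/4}}{s}\sum_{n\ \rm odd}\frac1{n!}\int'
\frac{\sinh E}{\cosh E-\cos k_1}\,\frac{\prod_{i<j}h_{ij}^2}{\prod_j\sinh\epsilon_j},\qquad
h_{ij}=\frac{\sin\frac12(\varphi_i-\varphi_j)}{\sinh\frac12(\epsilon_i+\epsilon_j)} .
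\]
Here $E=\sum_j\epsilon_j$, and $\int'$ is the average over angles $\varphi_1,\dots,\varphi_n$ with sum zero modulo $2\pi$. At $k_1=0$ the integral with $n=1$ equals $1/a$.

Since $\sinh(\epsilon_j/2)\ge|\sin(\varphi_j/2)|$, we have $|h_{ij}|\le1$. With every $h_{ij}$ replaced by one, the $n$th integral at $k_1=0$ is $\sum_xQ(x)^n$, where $\hat Q(k)=(2+a-\cos k_1-\cos k_2)^{-1}$.

The variable $\cos k_1+\cos k_2$ has density $\pi^{-2}\mathbf K(\sqrt{1-t^2/4})$ on $[-2,2]$, with $\mathbf K$ the complete elliptic integral. This density is even and decreasing in $|t|$, so it is a mixture of centered uniform densities. The mean of a convex function is therefore at most its uniform mean on $[-2,2]$. With $p=n/(n-1)$, the Hausdorff--Young inequality gives
\[
\sum_xQ(x)^n\le\Big(\int_k\hat Q^{\,p}\Big)^{n-1}\le\Big(\frac14\int_0^\infty\frac{dt}{(a+t)^p}\Big)^{n-1}=\frac1a\Big(\frac{n-1}4\Big)^{n-1}.
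\]
Relative to the first term, the terms with $n\ge3$ thus add up to at most
\[
\sum_{n=3,5,\dots}\frac1{n!}\Big(\frac{n-1}4\Big)^{n-1}\le\frac1{24}+\frac1{120}+\frac{2\,(3/2)^6}{7!}<0.055 ,
\]
because successive ratios are below $\exp(2)/16<1/2$. This proves the bound on $\chi$.

Expanding in $k_1$ shows that $\xi^2$ is the mean of $1/[2(\cosh E-1)]$ with the same positive weights. This quantity equals $1/(2a)$ for $n=1$ and is smaller otherwise. Hence $1/1.055\le2a\xi^2\le1$.
\end{proof}

\section{XY and Heisenberg ferromagnets}
\label{sN}

Now take unit spins in $\mathbb R^N$ and $G(x)=\la S_0\cdot S_x\ra$. The counterpart of Eq.~(\ref{sum}) is the lattice version of the canonical sum rule of field theory, a classical idea (compare Ref.~\cite{Sokal}). We include a proof for fixed-length spins because it yields exactly the CHT prefactor.

\begin{theorem}\label{vector}
Consider any weak limit of the Gibbs states on $\mathbb Z\times(\mathbb Z/L\mathbb Z)^{d-1}$, $L\to\infty$, in which $\sum_x|x|^2G(x)<\infty$. Then $\xi^2\ge\beta\chi/N$.
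\end{theorem}

\begin{proof}
For finite $L$, regard the spins of a layer as one vector $S$. The transfer kernel is $W(S)e^{\beta S\cdot S'}W(S')$, with $W>0$ normalized so that the top eigenvalue is one. Let $\Omega$ be the unit top eigenvector.

In bosonic Fock space choose coherent vectors $|S\ra$ with $\la S|S'\ra=e^{\beta S\cdot S'}$. For real $f$ the annihilation operator acts by $a(f)|S\ra=\sqrt\beta\,(f\cdot S)|S\ra$. Define $AF=\int F(S)W(S)|S\ra\,dS$, and let $\Phi$ be multiplication by $f\cdot S$. Then
\[
\mathsf T=A^*A,\qquad a(f)A=\sqrt\beta\,A\Phi,\qquad \sqrt\beta\,\Phi\Omega=A^*a(f)^*A\Omega .
\]
Let $\mu_f$ be the spectral measure of $\Phi\Omega$. Since $A(\mathsf T+\varepsilon)^{-1}A^*\le1$ for every $\varepsilon>0$,
\[
\beta\int\lambda^{-1}d\mu_f\le\|a(f)^*A\Omega\|^2=\|a(f)A\Omega\|^2+\|f\|_2^2=\beta\int\lambda\,d\mu_f+\|f\|_2^2 .
\]
Summing over the $N$ spin components gives Eq.~(\ref{sum}) as an upper bound, with $2\beta/N$ in place of $\kappa$. The bound passes to the limit in $L$ by convergence of moments and lower semicontinuity. The last part of the proof of Lemma~\ref{IR}, at $k_\perp=0$, now gives $\xi^2\ge\beta\chi/N$.
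\end{proof}

The coefficient is optimal, since $N\xi^2/(\beta\chi)\to1$ as $\beta\to0$.

\section{Conclusion}
\label{end}

For the Ising model with $d=2$ or $d\ge5$, extended scaling of $\chi$ and $\xi$ holds from $\Tc$ to infinite temperature, with the true exponents and proved error bounds. In high dimensions the factors $e^\beta$ and $e^{\beta/2}$ reduce the error of the CHT forms from order $1/d$ to order $1/d^2$, with no adjustable parameter. In three dimensions $\chi$ and $\xi/\sqrt\beta$ lie between pure powers of $\tau$ with unit amplitudes.

We have not proved the numerical observation of CHT that, in three dimensions, the ratios formed with $\gamma\approx1.237$ and $\nu\approx0.630$ stay close to one. That would imply the existence of these exponents. Theorem~\ref{three} makes no such assumption, and its content lies in its amplitudes and its range of validity rather than in its exponents. For vector spins our bound is one-sided. The logarithms in $d=4$, the confluent amplitudes and the specific heat are not treated here.

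\begin{thebibliography}{99}
\bibitem{CHT} I.~A. Campbell, K. Hukushima and H. Takayama, Phys. Rev. B {\bf 76}, 134421 (2007), cond-mat/0612665; Phys. Rev. Lett. {\bf 97}, 117202 (2006).
\bibitem{FB} M.~E. Fisher and R.~J. Burford, Phys. Rev. {\bf 156}, 583 (1967).
\bibitem{CB} I.~A. Campbell and P. Butera, arXiv:0802.3011.
\bibitem{Berche} B. Berche {\it et al.}, {\it Extended scaling in high dimensions}, arXiv:0807.2546.
\bibitem{CL} I.~A. Campbell and P.~H. Lundow, arXiv:1010.6244.
\bibitem{Aiz} M. Aizenman, Commun. Math. Phys. {\bf 86}, 1 (1982).
\bibitem{AG} M. Aizenman and R. Graham, Nucl. Phys. B {\bf 225}, 261 (1983).
\bibitem{Panis} R. Panis, {\it The incipient infinite cluster of the FK-Ising model in dimensions $d\ge3$ and the susceptibility of the high-dimensional Ising model}, arXiv:2406.15243.
\bibitem{DP} H. Duminil-Copin and R. Panis, {\it New lower bounds for the (near) critical Ising and $\varphi^4$ models' two-point functions}, arXiv:2404.05700.
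\bibitem{LMX} X. Li, W. Mei and A. Xia, {\it Scaling relations for the three-dimensional Ising model}, arXiv:2612.27027.
\bibitem{Sokal} A.~D. Sokal, Ann. Inst. H. Poincar\'e A {\bf 37}, 317 (1982).
\bibitem{Qiu} Z. Qiu, {\it Upper and lower bounds for the critical point of the three-dimensional Ising model}, arXiv:2611.31872.
\bibitem{SL} B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980); E.~H. Lieb, {\it ibid.} {\bf 77}, 127 (1980).
\bibitem{MS} N. Madras and G. Slade, {\it The Self-Avoiding Walk} (Birkh\"auser, Boston, 1993).
\bibitem{ADTW} M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel, Invent. Math. {\bf 216}, 661 (2019).
\bibitem{ABF} M. Aizenman, D.~J. Barsky and R. Fern\'andez, J. Stat. Phys. {\bf 47}, 343 (1987).
\bibitem{GHS} R.~B. Griffiths, C.~A. Hurst and S. Sherman, J. Math. Phys. {\bf 11}, 790 (1970).
\bibitem{MMS} A. Messager and S. Miracle-Sol\'e, J. Stat. Phys. {\bf 17}, 245 (1977).
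\bibitem{Fisher} M.~E. Fisher, Phys. Rev. {\bf 162}, 480 (1967).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.~H. Lieb and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
\bibitem{BNSW} J.~M. Borwein, D. Nuyens, A. Straub and J. Wan, Ramanujan J. {\bf 26}, 109 (2011).
\bibitem{HS} T. Hara and G. Slade, Rev. Math. Phys. {\bf 4}, 235 (1992).
\bibitem{FF} T.~T. Wu, B.~M. McCoy, C.~A. Tracy and E. Barouch, Phys. Rev. B {\bf 13}, 316 (1976); J. Palmer and C. Tracy, Adv. Appl. Math. {\bf 2}, 329 (1981); B. Nickel, J. Phys. A {\bf 32}, 3889 (1999).
\end{thebibliography}
\end{document}
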